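\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\Pq}{\mathbb P}
\newcommand{\Eq}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\w}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dav}{\cD_{\rm av}}
\newcommand{\Dmax}{\cD_{\max}}
\newcommand{\toP}{\xrightarrow{\ \PP\ }}

\title{Random walk on random digraphs with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random walk on the directed configuration model is known to exhibit cutoff when the out-degrees are bounded and the in-degrees have a bounded moment of order larger than two. We remove both restrictions. Assuming only that the out-degrees are at least two and that no vertex receives a positive fraction of the $m$ arcs, we identify the distance to equilibrium with the tail of an explicit stopping time for an i.i.d.\ sequence. The identification holds up to a time shift of order $1$ for a typical start and of order $\ln\ln m$ for the worst one, and the latter order is optimal. We deduce a necessary and sufficient condition for cutoff at the entropic time, which covers in-degrees of infinite variance. We also determine the window, and compute the limiting profile in cases where hubs destroy the cutoff.
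\end{abstract}

\section{Introduction}
Let $V=\{1,\dots,n\}$, and let $(d_i^-)_{i\in V}$ and $(d_i^+)_{i\in V}$ be non-negative integers with a common sum $m$. Attach $d_i^+$ \emph{tails} and $d_i^-$ \emph{heads} to each vertex $i$, and draw a uniformly random bijection $\omega$ from tails to heads, called the \emph{environment}. The pairs $(e,\omega(e))$ are the arcs of a random multigraph, the \emph{directed configuration model}. The random walk $(X_t)_{t\ge0}$ moves by choosing a uniform tail $e$ at its current vertex and jumping to the vertex of $\omega(e)$. We write $P$ for its transition matrix and $\nu(i):=d_i^-/m$ for the in-degree distribution. Given a stationary law $\pi$, we study
\[
\cD_i(t):=\|P^t(i,\cdot)-\pi\|_{\textsc{tv}},\qquad
\Dav(t):=\sum_{i\in V}\nu(i)\cD_i(t),\qquad
\Dmax(t):=\max_{i\in V}\cD_i(t).
\]
Everything depends on $n$, limits are taken as $n\to\infty$, and times are rounded down to integers. The abbreviation w.h.p.\ means with probability tending to $1$, and $o_\PP(1)$ is a term tending to $0$ in probability. Our only standing assumption is
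\begin{equation}\label{eq:A}
\min_{i\in V}d_i^+\ge2\qquad\text{and}\qquad\max_{i\in V}d_i^-=o(m).
\end{equation}

The mixing of the walk turns out to be governed by a single random variable. Let $J_0,J_1,\dots$ be i.i.d.\ with law $\nu$, and define
\[
R_k:=\nu(J_k)\prod_{l<k}d^+_{J_l},\qquad \tau:=\min\{k\ge0: R_k\ge1\},\qquad F(t):=\PP(\tau>t).
\]
If we think of $(J_k)$ as a trajectory, then $\tau$ is the first time at which the probability of the path followed so far is at most the $\nu$-mass of the current vertex.

\begin{theorem}[The mixing profile]\label{th:main}
Under \eqref{eq:A}, the stationary law is unique w.h.p. For arbitrary integers $t=t(n)\ge0$ and $s=s(n)$,
\begin{align*}
s\to\infty\quad&\Longrightarrow\quad F(t+s)-o_\PP(1)\ \le\ \Dav(t)\ \le\ F(t-s)+o_\PP(1),\\
s\gg\ln\ln m\quad&\Longrightarrow\quad F(t+s)-o_\PP(1)\ \le\ \Dmax(t)\ \le\ F(t-s)+o_\PP(1).
\end{align*}
\end{theorem}

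In particular, the walk has a worst-case cutoff at a time $t_n\gg\ln\ln m$ if and only if $\tau/t_n\to1$ in probability. To make this explicit, introduce the entropic time $t_\star$ and the width $w_\star$ by
\[
\mu:=\EE\big[\ln d^+_{J_0}\big],\qquad\sigma^2:=\mathbf{Var}\big(\ln d^+_{J_0}\big),\qquad t_\star:=\frac{\ln m}{\mu},\qquad w_\star:=\frac{\sigma\sqrt{t_\star}}{\mu}.
\]

\begin{theorem}[Criterion for cutoff at time $t_\star$]\label{th:cutoff}
Assume \eqref{eq:A} and $t_\star\gg\ln\ln m$. Then $\Dmax(\lambda t_\star)\toP\one_{\lambda<1}$ for every fixed positive $\lambda\ne1$ if and only if
\begin{equation}\label{eq:crit}
t_\star\,\nu\{i:d_i^-\ge m^\eps\}\longrightarrow0\qquad\text{for every }\eps>0.
\end{equation}
\end{theorem}

A simple sufficient condition is the following one, of $L\log L$ type:
\begin{equation}\label{eq:UI}
\ln d^-_{J_0}\text{ is uniformly integrable as $n$ varies.}
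\end{equation}
It holds, for instance, when $\sum_i(d_i^-)^{1+\eta}=O(n)$ for some $\eta>0$, and thus for all power laws with exponent larger than $2$. It implies $m=O(n)$, $\mu=O(1)$ and \eqref{eq:crit}, with no upper bound required on the out-degrees. It also lets us locate the transition much more precisely.

\begin{theorem}[The cutoff window]\label{th:window}
Assume \eqref{eq:A} and \eqref{eq:UI}.
\begin{enumerate}
\item If $s\gg1+w_\star$, then $\Dav(t_\star-s)\toP1$ and $\Dav(t_\star+s)\toP0$.
\item Suppose that $w_\star\to\infty$ and that $\EE[(\ln d^+_{J_0}-\mu)^2;\,|\ln d^+_{J_0}-\mu|>\eps w_\star]=o(\sigma^2)$ for all $\eps>0$ (the latter is automatic for bounded out-degrees). Then for fixed $\lambda\in\mathbb R$,
\[
\Dav\big(t_\star+\lambda w_\star+o(w_\star)\big)\toP\frac1{\sqrt{2\pi}}\int_\lambda^\infty e^{-u^2/2}\,du .
\]
\end{enumerate}
The same holds for $\Dmax$ if, respectively, $s\gg\ln\ln m$ or $w_\star\gg\ln\ln m$.
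\end{theorem}

Thus the window from a typical start is bounded as soon as $\sigma^2\ln m=O(1)$. Our last result describes what replaces cutoff just beyond the threshold \eqref{eq:crit}.

\begin{theorem}[Profiles without cutoff]\label{th:nocutoff}
Suppose that $2\le d_i^+=O(1)$ and that, for every $u\in(0,1)$, $t_\star\,\nu\{i:d_i^-\ge m^u\}\to\psi(u)<\infty$. Then $\Dmax(\lambda t_\star)\toP0$ for $\lambda>1$, while
\[
\Dmax(\lambda t_\star)\toP\exp\Big(-\int_{1-\lambda}^1\psi(u)\,du\Big)\qquad(0<\lambda<1).
\]
\end{theorem}

For example, a single vertex of in-degree $cm/t_\star$ in a graph whose other degrees are bounded gives the profile $e^{-c\lambda}\one_{\lambda<1}$. The in-degrees $d_i^-=2+\lfloor (n/i)/\ln^2(en/i)\rfloor$ have bounded mean, and give $\psi(u)=\alpha(1/u-1)$ when $n/(m\mu)\to\alpha$. The profile is then $((1-\lambda)e^\lambda)^\alpha$, which has no jump at all.

\begin{remark}[Sharpness]\label{rk:sharp}
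Neither half of \eqref{eq:A} can be dropped. Suppose that two vertices have out-degree $2$ and in-degree of order $m$, or that $m=O(n)$ and a positive fraction of the vertices have $d_i^\pm=1$. Then, with probability bounded away from $0$, there are two absorbing vertices. The order $\ln\ln m$ in Theorem \ref{th:main} cannot be lowered either, even for degrees in $\{2,3\}$; see Section \ref{sec:uniform}. The theorem does not describe the shape of the transition inside a window of bounded width.
\end{remark}

\begin{remark}[The best starting point]\label{rk:min}
For bounded out-degrees, Proposition \ref{pr:min} below gives a lower bound valid from every vertex. It shows that \eqref{eq:crit} implies $\min_i\cD_i(\lambda t_\star)\toP1$ for $\lambda<1$. It also shows that the Gaussian limit holds uniformly in $i$ when $w_\star\gg\ln\ln m$ and $\sum_i(d_i^-)^{1+\eta}=O(n)$.
\end{remark}

\section{Related work}
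Cutoff on random regular graphs was established by Lubetzky and Sly \cite{LS}. It was extended to undirected graphs with given degrees by Berestycki, Lubetzky, Peres and Sly \cite{BLPS} and, for the non-backtracking walk, by Ben-Hamou and Salez \cite{BS}. Sly and Yang \cite{SY} recently treated preferential attachment graphs. In these models the stationary law is explicit.

The directed case was initiated by Bordenave, Caputo and Salez \cite{BCS}. For bounded degrees $d_i^\pm\ge2$, they proved cutoff at $t_\star$, with a Gaussian profile when $w_\star\gg\ln\ln n$. The strongest extension for this model that we know of is due to Cai, Caputo, Perarnau and Quattropani \cite{CCPQ}. They prove cutoff under the assumptions $2\le d_i^+=O(1)$ and $\sum_i(d_i^-)^{2+\eta}=O(n)$, and note that their method also gives the window. In view of Remark \ref{rk:min}, our results contain these mixing theorems. Entropic cutoff is also known for stochastic matrices with exchangeable rows \cite{BCS2}, which allow slowly growing out-degrees but do not prescribe the in-degrees, and for Chung--Lu digraphs under a $2+\eta$ moment condition \cite{BP}. A community structure can destroy cutoff by creating bottlenecks \cite{HSS,BPQ}. The mechanism in Theorem \ref{th:nocutoff} is different: hubs allow part of the mass to mix early.

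From \cite{BCS} we take the use of path weights, the generation of walks together with the environment, and its coupling with i.i.d.\ samples. The idea of first steering the walk to a well-behaved starting point goes back to \cite{LS}. The upper bounds in \cite{BCS,CCPQ} join a large forward tree to a backward neighbourhood of the destination, and this is where the degrees have to be controlled. We explore no backward neighbourhood. Instead we condition on one path, much as in the size-biasing method of Lyons, Pemantle and Peres \cite{LPP}, and then average over the first few steps. Uniformity in the starting point comes from a version of the ghost sample argument of Vapnik and Chervonenkis \cite{VC}.

\section{Proof outline and main ingredients}
Throughout, $n$ is large. The symbols $\Pq_x,\Eq_x$ refer to the walk from $x$ in a fixed environment, and $\PP,\EE$ average over everything. We write $\|\cdot\|$ for the $\ell^1$ norm, $\nu(f)=\sum_y\nu(y)f(y)$, and $f(\omega(e))$ for the value of $f$ at the vertex of $\omega(e)$. A path is a sequence of consecutive arcs, and it is \emph{simple} if its vertices are distinct. If these are $x_0,\dots,x_\ell$, the \emph{weight} of its first $k$ steps is $\w_k=\prod_{l<k}1/d^+_{x_l}\le2^{-k}$. We define $R_k=\nu(x_k)/\w_k$ along any path.

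\subsection{Hubs and scales}
Fix an integer $s'$ with $\ln\ln m\ll s'\le\ln m$. Define \emph{scales} $T_a$ and sets of \emph{hubs} $H_a$ by
\[
T_0:=\lceil\log_2m\rceil,\qquad T_{a+1}:=\lceil\ln^{10}T_a\rceil,\qquad H_a:=\{y:\nu(y)\ge T_a^{-500}\},
\]
stopping at the first index $a_{\max}$ for which $H_a$ is empty. By \eqref{eq:A}, $T_{a_{\max}}\to\infty$, and the scales decrease very fast. With the convention $H_{-1}=V$, we have
\begin{equation}\label{eq:scales}
H_a\subseteq H_{a-1},\qquad |H_{a-1}|\le e^{T_a},\qquad\sum_a1/T_a\to0 .
\end{equation}
Choose $\delta\to0$ with $\delta\ge1/\ln T_{a_{\max}}$ and $\delta s'\gg\ln\ln m$. Scale $a$ is \emph{slow} if $\nu(H_a)\ln T_a\le\delta$, and \emph{fast} otherwise. Let $a_\star$ be the first slow scale; all later ones are slow as well. Unless stated otherwise, $T=T_{a_\star}$, $H=H_{a_\star}$, and $\rho\ge0$ is the hitting time of $H$. We claim that
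\begin{equation}\label{eq:FT}
F(T)\to0 .
\end{equation}
If $a_\star=0$, then $R_T\ge2^T/m\ge1$. Otherwise $\nu(H_{a_\star-1})\ge T^{-1/5}$, and $R_k\ge1$ whenever $k\ge T/2$ and $J_k\in H_{a_\star-1}$. This proves \eqref{eq:FT}.

\subsection{Sequential generation}
We often reveal an arc only when a walk or an exploration first needs it, and we call it \emph{fresh} at that moment. Its head is then uniform among the unmatched ones. We never reveal more than $(\ln m)^{60}$ arcs, so a fresh arc ends at $y$ with conditional probability at most $2\nu(y)$.

\begin{lemma}[Coupling]\label{lm:coupling}
At any scale $(T,H)$, consider two independent walks started from $\nu$, each stopped on hitting $H$ or at time $3T$. They can be coupled with two independent copies of $(J_k)$, stopped in the same way, so that with probability at least $1-T^{-400}$ the sequences agree and no vertex outside $H$ occurs twice. Consequently, if $f$ is a $[0,1]$-valued function of the stopped sequence, then $\Eq_\nu[f]$ has variance at most $3T^{-400}$, and its mean is within $T^{-400}$ of $\EE[f(J)]$.
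\end{lemma}
\begin{proof}
Draw each starting point and each fresh arc by choosing uniformly among all $m$ heads. The coupling breaks only if the head is already matched, or belongs to a vertex outside $H$ seen before. Each of the at most $6T+2$ draws does so with probability at most $6T/m+(6T+2)T^{-500}$. The two walks give the second moment of $\Eq_\nu[f]$.
\end{proof}

\begin{lemma}[Paths competing with a given one]\label{lm:planted}
Condition on the presence of a simple path $\gamma$ with vertices $x_0,\dots,x_\ell$, where $\ell\le3T_0$, and set $U=\w_\ell\sum_{k=0}^\ell R_k$. Let $W(y)$ be the total weight of the simple paths of length $\ell$ from $y$ to $x_\ell$. Then
\[
\EE[W(x_0)\mid\gamma]\le\w_\ell+2U,\qquad\EE[\nu(W)\mid\gamma]\le2U .
\]
\end{lemma}
\begin{proof}
Generate a second walk, and suppose that it is simple and is at $x_\ell$ at time $\ell$. If it has no fresh arc, then it equals $\gamma$. This has probability $\w_\ell$ when the walk starts at $x_0$, and $\nu(x_0)\w_\ell$ when it starts from $\nu$. Otherwise, let its last fresh arc occur at step $k$. Being simple, it uses only arcs of $\gamma$ afterwards, so this arc ends at $x_k$. The probability of this scenario is at most $2\nu(x_k)\w_\ell/\w_k=2\w_\ell R_k$.
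\end{proof}

\subsection{A few terms carry the sum}
We now examine $U$ along the i.i.d.\ sequence. Fix $t$, and write
\[
Y_r:=\w_tR_{t-r}=\nu(J_{t-r})\prod_{l=t-r}^{t-1}\frac1{d^+_{J_l}},\qquad U=\sum_{r=0}^tY_r .
\]

\begin{lemma}\label{lm:few}
For each $\eps\in(0,1)$ there is a constant $\kappa(\eps)$ with the following property. For every degree sequence with $d_i^+\ge2$ and every $t$, there is $\theta>0$ such that
\[
\sum_{r=0}^t\PP(Y_r>\theta)\le\kappa(\eps)\qquad\text{and}\qquad\PP\Big(\sum_{r=0}^tY_r\one_{Y_r>\theta}\ge\frac U2\Big)\ge1-\eps .
\]
In particular, the ratio $\sum_{k\le t}R_k/\max_{k\le t}R_k$ is tight, uniformly in $t$ and in the degrees.
\end{lemma}
\begin{proof}
Choose $u>0$ with $\PP(U<u)\le\eps/2\le\PP(U\le u)$, and let $N_j=\#\{r:Y_r>2^{-j}u\}$. We have $\sum_{r'>r}Y_{r'}\le2^{-r}U'$, where $U'$ is independent of $Y_0,\dots,Y_r$ and has the law of $Y_1+\dots+Y_{t-r}\le U$. Hence, given that an index $r\ge j$ is counted in $N_j$, it is the last such index with probability at least $\eps/2$. Summing over $r$ gives $\EE[N_j]\le j+2/\eps$. Therefore
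\[
\EE\Big[\sum_rY_r\one_{Y_r\le2^{-j}u}\Big]\le u\sum_{k\ge j}2^{-k}\Big(k+1+\frac2\eps\Big)\le\frac{\eps u}4
\]
for some $j=j(\eps)$. With probability at least $1-\eps$, the sum inside the expectation is at most $u/2$ and $U\ge u$. Take $\theta=2^{-j}u$ and $\kappa=j+2/\eps$. On the above event $U\le2N_j\max_rY_r$, which gives the last claim.
\end{proof}

\subsection{A measure shared by all starting points}\label{sec:outline}
We now reduce the upper bounds in Theorem \ref{th:main} to three propositions. By monotonicity and \eqref{eq:FT}, it suffices to show that for $t\le T$, and for $s\to\infty$ with $s\le\sqrt{\ln T}$,
\begin{equation}\label{eq:goal}
\Dav(t+s)\le F(t)+o_\PP(1),\qquad\Dmax(t+s+s')\le F(t)+o_\PP(1).
\end{equation}
Let $Q_y$ be the law under $\Pq_y$ of the space-time point $Z:=(\rho\wedge t,X_{\rho\wedge t})$. With $K:=\sqrt s$, set
\[
\bar Q:=\sum_y\nu(y)Q_y,\qquad g_y:=Q_y\wedge K\bar Q,\qquad\bar g:=\sum_y\nu(y)g_y,\qquad\phi(y):=\big\|(\bar g-\Eq_y[Q_{X_s}])_+\big\| .
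\]
Thus $\phi(y)\in[0,1]$ is the part of $\bar g$ that the walk from $y$ fails to cover after $s$ preliminary steps.

\begin{proposition}[The shared mass]\label{pr:mass}
$\|\bar g\|\ge1-F(t)-o_\PP(1)$.
\end{proposition}

\begin{proposition}[Typical vertices cover it]\label{pr:typical}
There is $\eps_n\to0$ such that, for all $0\le r<T$,
\[
\EE\big[\Eq_\nu[\phi(X_r);\rho>r]\big]\le\eps_n(1-\nu(H))^{r+1}+T^{-2}.
\]
In particular, taking $r=0$ and using $\nu(H)\to0$, we get $\nu(\phi)=o_\PP(1)$.
\end{proposition}

\begin{proposition}[The walk finds typical vertices]\label{pr:all}
\leavevmode
\begin{enumerate}
\item There is a stopping time $\zeta_\star$ with $\max_x\big\{\Pq_x(\zeta_\star>s')+\Eq_x[\phi(X_{\zeta_\star});\zeta_\star\le s']\big\}=o_\PP(1)$.
\item $\pi(\phi)=o_\PP(1)$, uniformly over all stationary laws $\pi$.
\end{enumerate}
\end{proposition}

These imply \eqref{eq:goal} as follows. The laws $P^{s+t}(y,\cdot)$ and $\pi$ are the images of $\Eq_y[Q_{X_s}]$ and $\Eq_\pi[Q_{X_s}]$ under the same Markov kernel $(k,z)\mapsto P^{t-k}(z,\cdot)$. By convexity, the minimum of the last two measures has mass at least $\|\bar g\|-\phi(y)-\pi(\phi)$. So, uniformly in $y$ and $\pi$,
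\[
\cD_y(t+s)\le F(t)+\phi(y)+o_\PP(1).
\]
Averaging over $y$ gives the first half of \eqref{eq:goal}. The second follows from the strong Markov property at $\zeta_\star$, since $\cD_y$ is non-increasing. Taking $t=T$ shows that any two stationary laws are within distance $o_\PP(1)$. As distinct extremal stationary laws are mutually singular, $\pi$ is unique w.h.p.

Section \ref{sec:lower} proves the lower bound. Section \ref{sec:typical} proves Propositions \ref{pr:mass} and \ref{pr:typical}, and Section \ref{sec:all} proves Proposition \ref{pr:all}. The remaining statements are derived in Sections \ref{sec:cor} and \ref{sec:uniform}.

\section{Proof of the lower bound in Theorem \ref{th:main}}\label{sec:lower}
It is enough to treat $\Dav$ and, by \eqref{eq:FT}, to assume $t\le T$. Deleting the first $s$ terms of $(J_k)$ divides each later $R_k$ by at least $2^s$. Hence
\[
\PP\Big(\max_{k\le t}R_k<2^{-s}\Big)\ge F(t+s).
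\]
On this event, $J_k\in H$ with $k\le t$ forces $k<500\log_2T$. A hub occurs that early with probability $O(\nu(H)\ln T)=o(1)$. Let $\Gamma$ be the set of simple paths of length $t$ that avoid $H$ and satisfy $\sum_{k\le t}R_k\le2^{-s/2}$. Lemmas \ref{lm:coupling} and \ref{lm:few} give $\Pq_\nu(\Gamma)\ge F(t+s)-o_\PP(1)$.

Let $f_y(z)$ be the total weight of the paths in $\Gamma$ from $y$ to $z$. Since $\cD_y(t)\ge\|f_y\|-\|f_y\wedge\pi\|$, it remains to show that $\sum_y\nu(y)\|f_y\wedge\pi\|=o_\PP(1)$. Consider the overlap
\[
\mathcal O:=\sum_{y,y'}\nu(y)\nu(y')\|f_y\wedge f_{y'}\|\ \le\ \Eq_\nu\Big[\frac1{\w_t}\sum_{y'}\nu(y')f_{y'}(X_t);\,\Gamma\Big],
\]
where we used that $f_{X_0}(X_t)\ge\w_t$ on $\Gamma$. By Lemma \ref{lm:planted}, $\EE[\mathcal O]\le2\cdot2^{-s/2}$. For any vertices $y_1,\dots,y_k$ we have, pointwise,
\[
\sum_jf_{y_j}\wedge\pi\ \le\ \pi+\sum_{j<j'}f_{y_j}\wedge f_{y_{j'}} .
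\]
Taking the $y_j$ i.i.d.\ with law $\nu$ yields $\sum_y\nu(y)\|f_y\wedge\pi\|\le1/k+k\mathcal O$. The choice $k=\lceil2^{s/4}\rceil$ concludes the proof. \qed

\section{Proof of Propositions \ref{pr:mass} and \ref{pr:typical}}\label{sec:typical}
\begin{proof}[Proof of Proposition \ref{pr:mass}]
Start the walk from $\nu$, let $\gamma$ be its path up to time $\ell=\rho\wedge t$, and set
\[
\mathcal S:=\{\rho\le t\}\cup\Big\{\rho>t,\ \max_{k\le t}R_k\ge1\Big\}.
\]
By Lemma \ref{lm:coupling}, $\Pq_\nu(\mathcal S)\ge1-F(t)-o_\PP(1)$. Also, $\|\bar g\|\ge\Pq_\nu(Q_{X_0}(Z)\le K\bar Q(Z))$. As $K\to\infty$, it suffices to prove that $Q_{X_0}(Z)/\bar Q(Z)$ is tight on $\mathcal S$ under $\PP$.

Fix $\eps$, with $\theta$ and $\kappa$ as in Lemma \ref{lm:few}. We compare both quantities with an auxiliary measure $\xi$ on space-time. For $h\in H$ and $k\le t$, put $\xi(k,h)=\nu(h)\one_{k\nu(H)\le1/\eps}$. For $z\notin H$, put
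\[
\xi(t,z)=\sum_x\sum_{\mathfrak p}\nu(x)\w(\mathfrak p)\one_{\nu(x)\w(\mathfrak p)>\theta},
\]
where $\mathfrak p$ ranges over the paths from $x$ to $z$ of length at most $t$ that avoid $H$, and $\w(\mathfrak p)$ is the weight. The first part has mass at most $1+1/\eps$. By Lemma \ref{lm:coupling}, the second has expected mass at most $\sum_r\PP(Y_r>\theta)+1$. So $\EE\|\xi\|\le\kappa':=\kappa+2+1/\eps$. Since $Z$ has law $\bar Q$ given $\omega$,
\begin{equation}\label{eq:free}
\PP\big(\bar Q(Z)<\eps\,\xi(Z)/\kappa'\big)\le\eps .
\end{equation}

Next we claim that, outside an event of probability $2\eps+o(1)$, on $\mathcal S$ the path $\gamma$ is simple and
\begin{equation}\label{eq:dom}
\w_\ell+2U\le6\,\xi(Z),
\end{equation}
with $U$ as in Lemma \ref{lm:planted}. By Lemma \ref{lm:coupling} we may compute with the i.i.d.\ sequence. There are two cases.
\begin{itemize}
\item If $\rho>t$, then $\w_t\le U$ by the definition of $\mathcal S$. Moreover $\xi(Z)\ge\sum_rY_r\one_{Y_r>\theta}$, by considering the final segments of $\gamma$. The last sum is at least $U/2$, except with probability $\eps$.
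\item If $\rho\le t$, then $500\log_2T\le\rho\le1/(\eps\nu(H))$, except with probability $\eps+o(1)$; here we use that the scale is slow. In that case $h=X_\rho$ satisfies $\xi(Z)=\nu(h)$, $\w_\ell\le T^{-500}\le\nu(h)$, and $U\le\nu(h)+T^{-500}\le2\nu(h)$.
\end{itemize}
This proves \eqref{eq:dom}. Let $Q^\circ_y\le Q_y$ be the contribution of simple paths to $Q_y$. The probability that $Q_{X_0}(Z)>2Q^\circ_{X_0}(Z)$ is at most twice the probability that $\gamma$ is not simple, hence $o(1)$. By Lemma \ref{lm:planted} and Markov's inequality, $Q^\circ_{X_0}(Z)\le(\w_\ell+2U)/\eps$ except with probability $\eps+o(1)$. Combining this with \eqref{eq:free} and \eqref{eq:dom}, we obtain $Q_{X_0}(Z)\le12\kappa'\eps^{-2}\bar Q(Z)$ on $\mathcal S$, except with probability $4\eps+o(1)$.
\end{proof}

We will need to know how these measures react to a change of environment. Suppose that $\omega'$ agrees with $\omega$ off a set $A$ of tails, and mark with a prime the objects built from $\omega'$. Let $\hat h_A(y)$ be the probability that the walk from $y$ uses a tail of $A$ before time $\rho\wedge t$. The walks in $\omega$ and $\omega'$ can be coupled until they first use $A$, so
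\begin{equation}\label{eq:stab}
\|(Q_y-Q'_y)_+\|=\|(Q'_y-Q_y)_+\|\le\hat h_A(y),\qquad\|(\bar g'-\bar g)_+\|\le(K+1)\nu(\hat h_A).
\end{equation}

\begin{proof}[Proof of Proposition \ref{pr:typical}]
Condition on the first $r$ steps of the walk forming a given simple path that avoids $H$ and ends at $y$. By Lemma \ref{lm:coupling}, it is enough to show that the conditional mean of $\phi(y)$ is $o(1)$, uniformly in $r$ and in the path.

Run $s$ independent walks of length $s$ from $y$, and let $e_j$ be the tail used by the $j$-th walk in its last step. By convexity, $\phi(y)$ is at most the average, over these walks, of
\[
G(\omega):=\Big\|\Big(\bar g-\frac1s\sum_{j=1}^sQ_{\omega(e_j)}\Big)_+\Big\|\ \le\ 1 .
\]
Reveal the first $s-1$ arcs of each walk, and choose the $e_j$ without matching them. Except with probability $O(s^2\nu(H))+o(1)=o(1)$, every fresh arc leads to a new vertex outside $H$. The trajectories then form a tree and the $e_j$ are unmatched. They are also distinct, except with probability $s^22^{-s}$.

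Independently of everything else, draw i.i.d.\ uniform tails $e_1^*,\dots,e_s^*$, and let $A=\{e_j,e_j^*:j\le s\}$. With probability $1-o(1)$, the above events hold and $A$ consists of $2s$ unmatched tails. In that case, exchanging $\omega(e_j)$ with $\omega(e_j^*)$ for all $j$ produces an environment $\omega'$ with the same conditional law as $\omega$. Let $y_j$ be the vertex of $\omega(e_j^*)$. Using $g_{y_j}\le Q_{y_j}$ and \eqref{eq:stab},
\[
G(\omega')\le\Big\|\bar g-\frac1s\sum_jg_{y_j}\Big\|+\frac1s\sum_j\hat h_A(y_j)+(K+1)\nu(\hat h_A).
\]
Given $\omega$, the $y_j$ are i.i.d.\ with law $\nu$. The variable $g_{y_j}(z)$ has mean $\bar g(z)$ and second moment at most $K\bar Q(z)^2$. The first term therefore has mean at most $\sqrt{K/s}=o(1)$.

For the other two terms, mark the vertices visited so far and the vertices of the $e^*_j$, discarding those in $H$. There are at most $3T$ marked vertices. Consider a walk stopped at $H$ that starts from $\nu$, or starts by traversing $e_j^*$. It can use $A$ only after reaching a marked vertex, and it first does so either at its start from $\nu$ or through a fresh arc. This has probability $O(T^2\cdot T^{-500})$, so both terms have mean $o(1)$.
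\end{proof}

\section{Proof of Proposition \ref{pr:all}}\label{sec:all}
We show that a walk which avoids the hubs spreads over many tails, and that these tails lead to typical vertices. A walk which meets a hub has entered a much smaller set, and we treat it at the next scale. In Sections \ref{sec:rounds} and \ref{sec:ghost} the scale $a$ is arbitrary. We write $T=T_a$, $H=H_a$ and $L=L_a:=\lfloor50\log_2T\rfloor+1$.

\subsection{Rounds}\label{sec:rounds}
A path is \emph{clean} if none of its vertices, except possibly the first, is in $H$. For $0<\theta\le1$, the \emph{ball} $\cB(x,\theta)$ is the set of arcs that extend some clean path from $x$, possibly of length $0$, to a path of weight at least $\theta$. These extended paths form a tree in which every inner node has at least two children and the leaves have total weight $1$. Hence $|\cB(x,\theta)|\le2/\theta$. A ball can be explored by revealing its own arcs and no others.

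A \emph{round} from $x$ consists in running the walk until one of the following happens, the conditions being tested in this order after each step.
\begin{itemize}
\item \emph{Exit}: the arc just used is not in $\cB(x,T^{-25})$.
\item \emph{Restart}: the walk is in $H$.
\item \emph{Failure}: the weight of the path is below $T^{-50}$.
\end{itemize}
A round lasts at most $L$ steps. Let $p_x(e)$ be the probability of an exit through the tail $e$. It is determined by $\cB(x,T^{-25})$.

\begin{lemma}[Exits are spread out]\label{lm:spread}
With probability $1-O(T^{-62})$, every $x\in H_{a-1}$ satisfies $\max_ep_x(e)\le T^{-20}$, and a round from $x$ fails with probability at most $2T^{-20}$.
\end{lemma}
\begin{proof}
Put $\theta_0=T^{-50}$, $N=2T^{50}$ and $c(y)=\ln(1/\nu(y))$. In a ball rooted at $x$, the \emph{excess} $\mathrm{ex}(y)$ of $y\notin H$ is the number of arcs ending at $y$, not counting the first one if $y\ne x$. The \emph{cost} of $\cB(x,\theta)$ is
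\[
C(x,\theta):=\sum_{y\notin H}\mathrm{ex}(y)c(y),
\]
which is non-increasing in $\theta$. Reveal $\cB(x,\theta_0)$ arc by arc. The cost increases by $c(y)$ when a fresh arc ends at a vertex $y\notin H$ already seen. Therefore
\[
\EE\big[e^{3C(x,\theta_0)/4}\big]\le\big(1+2(N+1)T^{-125}\big)^N\le2 .
\]
Call $y\notin H$ \emph{cyclic} if some arc of $\cB(y,\theta_0)$ ends at $y$. With probability $1-O(T^{-62})$, the following hold.
\begin{enumerate}
\item[(a)] $C(x,\theta_0)\le3T$ for all $x\in H_{a-1}$.
\item[(b)] $C(y,\theta_0)\le\frac32c(y)$ for all $y\notin H$ with $\nu(y)>0$.
\item[(c)] If $y$ is cyclic, then the total excess of $\cB(y,\theta_0)$ is $1$.
\end{enumerate}
Indeed, (a) fails with probability at most $2e^{T-9T/4}$, by \eqref{eq:scales}, and (b) with probability at most $\sum_{y\notin H}2\nu(y)^{9/8}\le2T^{-62}$. For (c) to fail, one arc must end at $y$ and another at a vertex outside $H$ already seen. This has probability at most $\sum_yN^2\cdot2\nu(y)\cdot2(N+1)T^{-500}$.

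Assume (a)--(c). For $\theta_0\le\theta\le1$, let $M(x,\theta)$ be the maximum over $v$ of the number of clean paths from $x$ to $v$ of weight at least $\theta$. We show by induction on $C=C(x,\theta)$ that
\begin{equation}\label{eq:count}
M(x,\theta)\le L\max(1,C)^4\qquad\text{for all }x\in V.
\end{equation}
If $x$ is cyclic, then by (c) each vertex outside $H$ has at most one incoming arc in the ball. A clean path to $v$ is then determined by its length, so $M(x,\theta)\le L$.

Suppose that $x$ is not cyclic. At most one clean path to $v$ avoids all vertices of positive excess, which settles the case $C=0$. Split any other path at its first vertex $y$ of positive excess. The initial part is determined by its last arc, which leaves at most $2\,\mathrm{ex}(y)$ choices. If this part has weight $w$, the rest is a clean path from $y$ of weight at least $\theta'=\theta/w$, and $\cB(y,\theta')\subseteq\cB(x,\theta)$. If $y$ is not cyclic, it has no excess in the smaller ball, so by (b),
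\[
C(y,\theta')\le\min\big(C-c(y),\tfrac32c(y)\big)\le\tfrac35C .
\]
Recall that $C\ge c(y)\ge500\ln T$. By the induction hypothesis, or by the cyclic case, we get $M(y,\theta')\le L\cdot\frac32c(y)(\frac35C)^3$. Summing over $y$ gives $M(x,\theta)\le1+\frac{81}{125}LC^4\le LC^4$, which proves \eqref{eq:count}.

By (a), $M(x,\theta_0)\le T^5$ for $x\in H_{a-1}$. Thus at most $T^5$ trajectories of a round end with a given tail. Those that exit have weight below $T^{-25}$. Those that fail have weight below $T^{-50}$ and end with one of at most $2T^{25}$ arcs. Both claims follow.
\end{proof}

\subsection{Exits lead to typical vertices}\label{sec:ghost}
For a set $A$ of tails, let $h_A(y)$ be the probability that the walk from $y$ uses a tail of $A$ within $3T$ steps. A function $f=f^\omega\colon V\to[0,1]$ of the environment is \emph{stable} at scale $T$ if, whenever $\omega'=\omega$ off $A$,
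\[
f^{\omega'}(y)\le f^\omega(y)+T\big(h_A(y)+\nu(h_A)\big)\qquad\text{for all }y\in V.
\]
For example, $y\mapsto\Eq_y[G(X_0,\dots,X_{3T})]$ is stable for any deterministic $[0,1]$-valued $G$.

\begin{lemma}[Ghost sample]\label{lm:ghost}
If $f$ is stable, then with probability at least $1-T^{-50}$,
\[
\sum_ep_x(e)\big(f(\omega(e))-\nu(f)\big)\le T^{-3}\qquad\text{for all }x\in H_{a-1}.
\]
\end{lemma}
\begin{proof}
Consider a walk that starts by traversing a tail $e$ of a vertex $v$. It returns to $v$ within $3T$ steps with $\PP$-probability at most $6T\nu(v)$, because the first return is through a fresh arc. So it uses $e$ again with probability at most $18T^2\nu(v)/d_v^+$. Summing over $e$ and using Markov's inequality,
\begin{equation}\label{eq:return}
\frac1m\sum_eh_{\{e\}}(\omega(e))\le T^{-20}
\end{equation}
except with probability $18T^{22}/m$. Fix $x$, and let $\Omega_x$ be the event that \eqref{eq:return} and $\max_ep_x(e)\le T^{-20}$ hold, but the desired inequality fails at $x$. By Lemma \ref{lm:spread} and \eqref{eq:scales}, it suffices to prove that $\PP(\Omega_x)\le2e^{-T^2/8}$.

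Let $q=T^8$. Given $\omega$, draw independently $e_1,\dots,e_q$ from the sub-probability $p_x$ and $e_1^*,\dots,e_q^*$ uniformly among all tails. Let $I$ be the set of indices $j$ for which $e_j$ is defined, and $A=\{e_j,e_j^*:j\in I\}$. Put
\[
f_A(y):=\max\{f^{\omega'}(y):\omega'=\omega\text{ off }A\},\qquad\Sigma:=\sum_{j\in I}\big(f_A(\omega(e_j))-f_A(\omega(e_j^*))\big).
\]
Let $\mathcal E$ be the event that $|A|=2|I|$, that no tail of $A$ is used in $\cB(x,T^{-25})$, and that $\Sigma\ge T^5/2$.

Condition on the ball, on the sampled tails, on the restriction of $\omega$ to the complement of $A$, and on the unordered pairs $\{\omega(e_j),\omega(e_j^*)\}$. This determines $f_A$. If the first two requirements of $\mathcal E$ hold, the orders within the pairs are independent and uniform. So $\Sigma$ is a sum of at most $q$ independent symmetric terms bounded by $1$, and Hoeffding's inequality gives $\PP(\mathcal E)\le e^{-T^2/8}$.

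It remains to check that $\PP(\mathcal E\mid\omega)\ge1/2$ for $\omega\in\Omega_x$. All sampled tails have atoms at most $T^{-20}$, so the first two requirements fail with probability $O(q^2T^{-20}+qT^{25}/m)=o(1)$. Since $f\le f_A$ and $f$ is stable,
\[
\Sigma\ge\sum_{j\in I}\big(f(\omega(e_j))-f(\omega(e_j^*))\big)-T\sum_{j\in I}\big(h_A(\omega(e_j^*))+\nu(h_A)\big).
\]
The first sum has mean larger than $qT^{-3}=T^5$ and variance at most $T^8$. A walk of length $3T$ uses a sampled tail that is independent of it with probability at most $3T^{-19}$. Together with \eqref{eq:return}, this bounds the mean of the subtracted term by $Tq(12qT^{-19}+T^{-20})=o(1)$. Chebyshev's and Markov's inequalities conclude the proof.
\end{proof}

We apply Lemma \ref{lm:ghost} to a bounded number of functions at each scale. By \eqref{eq:scales}, w.h.p.\ all these applications and Lemma \ref{lm:spread} hold at all scales simultaneously. We assume from now on that they do.

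\subsection{Fast and slow scales}
\begin{lemma}[At a fast scale, hubs are reached]\label{lm:fast}
Let $r_a=\lceil\ln^4T_a\rceil$. W.h.p., for every fast scale $a$,
\[
\max_{x\in H_{a-1}}\Pq_x\big(X_k\notin H_a\text{ for }1\le k\le2r_a\big)\le3T_a^{-3}.
\]
If scale $0$ is fast, then also $\max_{x\in V}\Pq_x(X_k\notin H_0\text{ for }1\le k\le s'/2)=o_\PP(1)$.
\end{lemma}
\begin{proof}
For $r\le T_a$, let $f(y)=\Pq_y(X_0,\dots,X_{r-1}\notin H_a)$. Run one round from $x$. By Lemmas \ref{lm:spread} and \ref{lm:ghost}, the walk avoids $H_a$ at times $1,\dots,L_a+r$ with probability at most $\nu(f)+2T_a^{-3}$. By Lemma \ref{lm:coupling},
\[
\EE[\nu(f)]\le e^{-r\delta/\ln T_a}+T_a^{-400}.
\]
For $r=r_a$ this is at most $2T_a^{-400}$, because $\delta\ge1/\ln T_a$. Markov's inequality then gives the first claim. For $a=0$ and $r=\lfloor s'/3\rfloor$ it is $o(1)$, by the choice of $\delta$.
\end{proof}

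A \emph{search} at scale $a$ is a succession of rounds. A new round begins after each restart, and the search ends at the first exit or failure. Let $\zeta_a$ be its duration. If the search starts in $H_{a-1}$, then so do all its rounds.

\begin{lemma}[At a slow scale, searches are short]\label{lm:slow}
W.h.p., for every slow scale $a$ and every $x\in H_{a-1}$, we have $\Eq_x[\zeta_a]\le7L_a$.
\end{lemma}
\begin{proof}
Let $f_a(y)$ be the probability that the walk from $y$ visits $H_a$ at one of the times $0,\dots,L_a$. By Lemma \ref{lm:coupling},
\[
\sum_{a\ge a_\star}\EE[\nu(f_a)]\le\nu(H_{a_\star})\sum_{a\ge a_\star}(L_a+1)+o(1)=O(\delta)+o(1).
\]
So w.h.p.\ $\nu(f_a)\le1/4$ for all slow $a$. We now argue by downward induction on $a$. At scale $a_{\max}$ there are no hubs, and a search is a single round.

For $a<a_{\max}$, start from $h\in H_a$ and run a search at scale $a+1$. By the induction hypothesis and Lemma \ref{lm:spread}, it ends with an exit by time $L_a$ with probability $1-o(1)$, since $L_{a+1}\ll L_a\le T_{a+1}$. The function $f_a$ is stable at scale $a+1$. Apply Lemma \ref{lm:ghost} to each of the at most $L_a$ rounds begun before time $L_a$. It follows that, with probability at least $3/4-o(1)$, the exit occurs by time $L_a$ and the walk then avoids $H_a$ for $L_a$ steps.

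A search at scale $a$ cannot outlast such a stretch. Hence $\Pq_h(\zeta_a\le2L_a)\ge1/2$ for all $h\in H_a$. If the search is still running at time $2L_a$, then it ends or restarts in $H_a$ by time $3L_a$. Allowing for the first round from $x$, we get $\Eq_x[\zeta_a]\le L_a+2\cdot3L_a$.
\end{proof}

\subsection{Conclusion}
We return to the scale $a_\star$, and write $L=L_{a_\star}$. By \eqref{eq:stab} and the coupling behind it, if $\omega'=\omega$ off $A$, then $\phi'(y)-\phi(y)$ is at most $(K+1)\nu(h_A)$ plus the probability that the walk from $y$ uses $A$ within $2T$ steps. Thus $\phi$ is stable. By the Markov property, so are $\Phi/T$ and $1-\Psi/T$, where
\[
\Phi(y):=\Eq_y\Big[\sum_{r<\rho\wedge T}\phi(X_r)\Big],\qquad\Psi(y):=\Eq_y[\rho\wedge T].
\]

\begin{proof}[Proof of Proposition \ref{pr:all}, part 1]
Wait until the walk has visited $H_0,\dots,H_{a_\star-1}$ in turn, then run a search at scale $a_\star$, and let $\zeta_\star$ be the time at which it ends. We have $\sum_{a\ge1}r_a+L=O(\ln\ln m)$, so Lemmas \ref{lm:fast} and \ref{lm:slow} give $\max_x\Pq_x(\zeta_\star>s')=o_\PP(1)$. The search has more than $T$ rounds with probability at most $7L/T$. Applying Lemmas \ref{lm:spread} and \ref{lm:ghost} to its first $T$ rounds yields $\Eq_x[\phi(X_{\zeta_\star});\zeta_\star\le s']\le\nu(\phi)+o(1)$ for all $x$. Proposition \ref{pr:typical} finishes the proof.
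\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:all}, part 2]
We first show that the stationary walk visits $H_{a_\star-1}$ by time $\sqrt T$ with probability $1-o(1)$. For $a<a_\star$, let $b_a$ be the probability that it avoids $H_a$ during $[0,2r_a]$, and set $b_{-1}=r_{-1}=0$. Once the walk has visited $H_{a-1}$, Lemma \ref{lm:fast} can be applied repeatedly to bound the gaps between its visits to $H_a$ by $2r_a$. At most $2r_{a-1}+1$ applications produce a visit during $[2r_{a-1},2r_{a-1}+2r_a]$. By stationarity,
\[
b_a\le b_{a-1}+3(2r_{a-1}+1)T_a^{-3}\le b_{a-1}+1/T_a .
\]
The claim follows from \eqref{eq:scales} and $2r_{a_\star-1}\le\sqrt T$. Since $T\pi(\phi)=\Eq_\pi[\sum_{k<T}\phi(X_k)]$, it now suffices to prove that
\begin{equation}\label{eq:occ}
\max_{x\in H_{a_\star-1}}\frac1T\,\Eq_x\Big[\sum_{k<T}\phi(X_k)\Big]=o_\PP(1).
\end{equation}

Let $\ell=\sum_{r<T}(1-\nu(H))^{r+1}$. Then $\ln T\ll\ell\le T$, because the scale is slow. Proposition \ref{pr:typical} gives $\nu(\Phi)/\ell=o_\PP(1)$, and Lemma \ref{lm:coupling} gives $\nu(\Psi)\ge\ell/2$ w.h.p.

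Cut the trajectory from $x$ into searches and \emph{free stretches}. After each exit, a free stretch lasts until the walk is in $H$, or for $T$ steps if that comes first. A new search then begins. We stop at a failure, and we consider only the rounds begun before time $T$. There are at most $T$ of these, and all of them start in $H_{a_\star-1}$. Let $N$ be the number that end with an exit.

The corresponding free stretches have total length at most $3T$. Lemma \ref{lm:ghost}, applied to $1-\Psi/T$ in each round, gives $3T\ge\Eq_x[N]\nu(\Psi)-1/T$. Hence $\Eq_x[N]\le7T/\ell$. The same lemma applied to $\Phi/T$ shows that the free stretches contribute at most $\Eq_x[N]\nu(\Phi)+1/T$ to the expectation in \eqref{eq:occ}. At most $N+1$ searches begin before time $T$, and by Lemma \ref{lm:slow} each has conditional mean duration at most $7L$. A failure occurs with probability at most $2T^{-19}$. Altogether,
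\[
\frac1T\,\Eq_x\Big[\sum_{k<T}\phi(X_k)\Big]\le\frac{7\big(\nu(\Phi)+7L\big)}{\ell}+\frac{7L+1}T=o_\PP(1),
\]
uniformly in $x$. This completes the proofs of Proposition \ref{pr:all} and Theorem \ref{th:main}.
\end{proof}

\section{Proof of Theorems \ref{th:cutoff}, \ref{th:window} and \ref{th:nocutoff}}\label{sec:cor}
Only the i.i.d.\ sequence is involved here. Write $d^\pm=d^\pm_{J_0}$ and $S_k=\sum_{l<k}\ln d^+_{J_l}$, so that
\[
\tau=\min\{k:S_k+\ln d^-_{J_k}\ge\ln m\}\ \le\ \tau':=\min\{k:S_k\ge\ln m\}.
\]
We will use the bound $\EE[d^+/d^-]\le1$. By Jensen's inequality it gives $\mu\le\EE[\ln d^-]$. Also $\EE[\ln d^-]\ge\ln(m/n)$, since the entropy of $\nu$ is at most $\ln n$. Together with Markov's inequality, these facts justify the consequences of \eqref{eq:UI} stated in the introduction.

\begin{proof}[Proof of Theorem \ref{th:cutoff}]
By Theorem \ref{th:main}, we must show that \eqref{eq:crit} is equivalent to $\tau/t_\star\to1$ in probability. Each of these two properties implies
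\begin{equation}\label{eq:out}
t_\star\PP(d^+\ge m^\eps)\to0\qquad\text{for every }\eps>0.
\end{equation}
For \eqref{eq:crit}, use $\PP(d^+\ge m^\eps)\le\PP(d^-\ge m^{\eps/2})+m^{-\eps/2}$. For the other, suppose that \eqref{eq:out} fails. Then along a subsequence, with probability bounded below, $\lceil1/\eps\rceil$ out-degrees of size at least $m^\eps$ occur before time $t_\star/2$. This forces $\tau\le t_\star/2+1$.

Under \eqref{eq:out}, we have $t_\star\EE[\ln^2d^+]\le(\eps+o(1))\ln^2m$ for every $\eps$. Hence $w_\star\ll t_\star$, and $S_{\lambda t_\star}/\ln m\to\lambda$ in probability for each $\lambda>0$. In particular $\tau\le\lambda t_\star$ w.h.p.\ when $\lambda>1$. If \eqref{eq:crit} holds and $\lambda<1$, then w.h.p.\ all in-degrees seen up to time $\lambda t_\star$ are below $m^{(1-\lambda)/2}$, so $\tau>\lambda t_\star$. If \eqref{eq:crit} fails for some $\eps<1$, then along a subsequence, with probability bounded below, an in-degree of size at least $m^\eps$ is seen between times $(1-\eps/2)t_\star$ and $(1-\eps/4)t_\star$. Outside an event of probability $o(1)$, this forces $\tau\le(1-\eps/4)t_\star$.
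\end{proof}

\begin{proof}[Proof of Theorem \ref{th:window}]
The vertex $J_k$ is independent of $S_k$, and $S$ increases by at least $\ln2$ at each step. So for $x>0$,
\[
\PP(S_\tau\le\ln m-x)\le\sum_k\PP\big(\ln d^-_{J_k}\ge\ln m-S_k\ge x\big)\le\sum_{r\ge0}\PP(\ln d^-\ge x+r\ln2).
\]
By \eqref{eq:UI}, the right-hand side tends to $0$ as $x\to\infty$, uniformly in $n$. Therefore $\tau'-\tau$ is tight, and Theorem \ref{th:main} remains valid with $F(t)$ replaced by $\PP(\tau'>t)=\PP(S_t<\ln m)$. We saw above that $w_\star\ll t_\star$. The two assertions now follow from Chebyshev's inequality and Lindeberg's central limit theorem, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nocutoff}]
The hypotheses imply \eqref{eq:A} and $t_\star\asymp\ln m$. W.h.p.\ $|S_k-k\mu|\le\eps\ln m$ for all $k\le2t_\star$, which settles the case $\lambda>1$. For $\lambda<1-\eps$, it shows that $F(\lambda t_\star)$ lies, up to $o(1)$, between the two products
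\[
\prod_{k\le\lambda t_\star}\Big(1-\PP\big(d^-\ge m^{1-k/t_\star\pm\eps}\big)\Big)\ \longrightarrow\ \exp\Big(-\int_{1-\lambda\pm\eps}^{1\pm\eps}\psi(u)\,du\Big),
\]
where $\psi=0$ on $(1,\infty)$. Let $\eps\to0$. The limit is continuous in $\lambda$, so Theorem \ref{th:main} applies.
\end{proof}

\section{Dependence on the starting point}\label{sec:uniform}
\begin{proposition}[A lower bound from every vertex]\label{pr:min}
Assume \eqref{eq:A} and $\Delta:=\max_id_i^+=O(1)$. Let $\beta\ge1$ and $\Lambda$ satisfy $\nu\{i:d_i^->\beta\}=o(1/\ln m)$ and $\ln\Lambda\gg\ln\ln m$. Then for any $t=t(n)$,
\[
\min_{i\in V}\cD_i(t)\ge\PP\Big(e^{S_t}\le\frac m{\beta\Lambda}\Big)-o_\PP(1).
\]
\end{proposition}
\begin{proof}
We may assume that $\beta\Lambda\le m$ and $t\le T_0$. Then $\nu(H_0)=o(1/T_0)$, and scale $0$ is slow. By Theorem \ref{th:main}, $\|\pi-\nu P^{2T_0}\|=o_\PP(1)$. Let $\pi'$ be the contribution to $\nu P^{2T_0}$ of the simple paths on which all in-degrees are at most $\beta$. Lemma \ref{lm:coupling} gives $\|\pi'\|=1-o_\PP(1)$, and Lemma \ref{lm:planted} gives $\EE[\sum_z\pi'(z)^2]\le4\beta/m$. By the Cauchy--Schwarz inequality, sets of size at most $m/(\beta\sqrt\Lambda)$ have $\pi$-mass $o_\PP(1)$, uniformly.

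The function $f(y)=\Pq_y(\w_t<\beta\Lambda/m)$ is stable, and $\nu(f)=\PP(e^{S_t}>m/(\beta\Lambda))+o_\PP(1)$ by Lemma \ref{lm:coupling}. From any $i$, a search at scale $0$ exits within $\min(T_0,\ln\Lambda/(2\ln\Delta))$ steps with probability $1-o_\PP(1)$, uniformly in $i$. Its path then has weight at least $\Lambda^{-1/2}$. By Lemma \ref{lm:ghost},
\[
\min_i\Pq_i\big(\w_t\ge\beta\sqrt\Lambda/m\big)\ge1-\nu(f)-o_\PP(1).
\]
The paths from $i$ that realize this event have at most $m/(\beta\sqrt\Lambda)$ endpoints.
\end{proof}

For the first claim of Remark \ref{rk:min}, take $\beta=\Lambda=m^\eps$ with $\eps$ small. For the second, take $\beta=(\ln m)^{2/\eta}$ and $\ln\ln m\ll\ln\Lambda\ll w_\star$.

We end with the example announced in Remark \ref{rk:sharp}. Let $d_i^\pm=2$ for $\lceil n/\ln^2n\rceil$ vertices, and $d_i^\pm=3$ for the others. Then $\pi=\nu$, $t_\star=\log_3n+O(1)$ and $w_\star\to0$, so $F(t_\star+s)\to0$ for every $s\to\infty$. Put $r=\lfloor\frac12\log_2\ln n\rfloor$. Explore to depth $r$ from $\lfloor\sqrt n\rfloor$ vertices of degree $2$ in succession, each time starting from a vertex not yet seen. Each exploration meets only new vertices of degree $2$ with conditional probability at least $(\ln n)^{-3\cdot2^{r+1}}=n^{-o(1)}$, so w.h.p.\ one of them does. From its root, the walk at time $t=t_\star+r/4$ is supported on at most $2^r3^{t-r}=o(n)$ vertices. Hence $\Dmax(t_\star+r/4)\toP1$, and the worst-case upper bound of Theorem \ref{th:main} fails for $s=\frac1{10}\ln\ln m$.

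\end{document}
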